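\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\fG{{\mathfrak G}}
\def\fS{{\mathfrak S}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\ffan{\operatorname{FFan}}
\def\conv{\operatorname{Conv}}
\def\cone{\operatorname{Cone}}
\def\ncone{\operatorname{ncone}}
\def\spn{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Symmetrizing arbitrary polytopes and realizing symmetric posets}
\author{Claude}
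\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo and Liu recovered the combinatorics of the symmetrization of a polytope $P$ by a finite reflection group from its refined fundamental fan, under two hypotheses on the position of $P$. We remove both hypotheses, by also recording which walls contain each vertex, and we characterize the data that occur.

When the group acts freely on vertices, a symmetric poset is realized by a symmetrization if and only if one explicit smaller poset is polytopal. This condition does not involve the group. It can be tested in polynomial time in rank at most three, and it is $\exists\R$-complete in every higher rank. Finally, for every reflection group of rank at least four we construct a simple polytope whose face poset is symmetric and satisfies the necessary conditions of Castillo and Liu, but is realized by no symmetrization.
\end{abstract}

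\maketitle

\section{Introduction}

Place a point between the mirrors of a kaleidoscope and take the convex hull of its images. This is Wythoff's construction, and it produces all regular polytopes. The faces of the result can be read from the Coxeter graph and the list of mirrors that contain the point. Castillo and Liu \cite{CL} studied what happens when the point is replaced by a polytope.

\begin{defn}
Let $\fG$ be a finite reflection group of rank $n$ on an $n$-dimensional Euclidean space $V$, with fundamental chamber $\Phi$. The \emph{$\fG$-symmetrization} of a polytope $P\subseteq V$ is
\[\fG(P)=\conv\{gx : g\in\fG,\ x\in P\}.\]
We call $P$ \emph{appropriate} if it lies in the interior $\Phi^\circ$, and \emph{placed} if $\ip{\gamma}{\cdot}$ is constant on $P$ for some $\gamma\in\Phi^\circ$.
\end{defn}

The main result of \cite{CL} (Theorems 3.13 and 5.6 there) assumes that $P$ is placed and appropriate. It recovers the normal fan and the face poset of $\fG(P)$ from the \emph{refined fundamental fan}, which records how the normal fan of $P$ subdivides each face of $\Phi$. This gives a sufficient condition for a $\fG$-symmetric poset to be polytopal. Castillo and Liu ask which symmetric posets are realized by symmetrizations \cite[Question 6.1]{CL}, and whether two necessary conditions, (Na) and (Nb), are sufficient \cite[Question 6.8]{CL}.

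Our first result, Theorem \ref{thm:structure}, describes the normal fan and the face poset of $\fG(P)$ for every $P$, and hence those of every $\fG$-invariant polytope. The only extra information needed is the set of walls through each vertex. Theorem \ref{thm:criterion} is the converse: it says exactly which data arise, again with no hypothesis on $P$.

The converse is purely combinatorial when $\fG$ acts freely on vertices, as it does in \cite{CL}. We adjoin the faces of one simplex to a generating subposet. By Theorem \ref{thm:free}, the symmetric poset is realized by a symmetrization if and only if this \emph{completion} is polytopal. Thus realizability depends on $\fG$ only through its rank. Theorem \ref{thm:complexity} shows that it is decidable in polynomial time for $n\le3$ and complete for the existential theory of the reals for $n\ge4$.

One might hope for more, namely that imposing the symmetry costs nothing, so that the method of \cite{CL} succeeds whenever the poset is polytopal at all. Theorem \ref{thm:example} disproves this for every reflection group of rank at least four, even for simple polytopes satisfying (Na) and (Nb). Together with Proposition \ref{prop:lowrank}, it shows that Question 6.8 of \cite{CL} has a positive answer exactly when $n\le3$. We also answer the remaining question of that paper in Corollary \ref{cor:q417}. We do not determine the complexity of realization by \emph{placed} polytopes in rank exactly four.

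The ingredients of Theorem \ref{thm:structure} are classical. The connectivity condition for a single orbit goes back to Satake; see \cite{Cas}, and see \cite{KR} for Vinberg's version and its extension to polyhedra containing negative root directions. Invariant cones are described by a cross-section lattice and type maps in the Putcha--Renner theory of reductive monoids \cite{Ren} and, in great generality, by Mokler \cite{Mok}. See also \cite[Proposition 4.1]{Gui}. Our theorem computes these data from the refined fundamental fan, in the form needed for the converse.

Mani \cite{Man} proved that every $3$-polytope has a realization displaying all its combinatorial symmetries. Bokowski, Ewald and Kleinschmidt \cite{BEK} showed that this fails in dimension four, and further examples are due to Paffenholz \cite{Paf} and to Holleben and Yang \cite{HY}. The simplicial examples in \cite{BEK,HY} concern central symmetry. In ours the group is an arbitrary reflection group, acting as it does on a subdivided Coxeter complex. The obstruction we use is Hironaka's cyclic blow-up \cite[Appendix B]{Har}, in the toric form found in \cite[p.~84]{Oda}. The new point is that it disappears once the chambers are allowed to have different shapes.

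\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:sym} treats the symmetrization of an arbitrary polytope, and Section \ref{sec:real} the realization problem. Section \ref{sec:example} constructs the polytopes with no symmetric realization.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polyhedra and normal fans}
We refer to \cite{Zie} for background. We identify $V$ with its dual. Face posets omit the empty face, and $F^\circ$ is the relative interior of $F$. For a polyhedron $N$, the normal cone $\ncone(F,N)$ consists of the functionals maximized on the face $F$, and these cones form the normal fan $\Sigma(N)$. The normal fan of a Minkowski sum is the common refinement of the normal fans of the summands.

A fan with convex support is \emph{regular} if it is the normal fan of a polyhedron. Equivalently, its maximal cones are the domains of linearity of a convex piecewise linear function.

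\subsection{Finite reflection groups}
Let $\alpha_1,\dots,\alpha_n$ be the simple roots, $s_1,\dots,s_n$ their reflections, and $\omega_1,\dots,\omega_n$ the basis dual to the simple roots. Put
\[\Phi=\cone(\omega_1,\dots,\omega_n),\qquad C=\cone(\alpha_1,\dots,\alpha_n).\]
The fan $\Sigma(\Phi)$ of faces of $\Phi$ is the normal fan of $-C$. The \emph{Coxeter graph} on $[n]$ joins $i\ne j$ when $\ip{\alpha_i}{\alpha_j}\ne0$; it is a forest. For $I\subseteq[n]$ let $\fG_I=\langle s_i:i\in I\rangle$. For a point or subset $S$ of $\Phi$ let
\[I(S)=\{i\in[n] : S\subseteq\alpha_i^\perp\}\]
be the set of walls containing it.

\begin{lem}\label{lem:basic}
Let $w,x\in\Phi$ and $g\in\fG$.
\begin{enumerate}
\item Every orbit meets $\Phi$ exactly once, and the stabilizer of $x$ is $\fG_{I(x)}$.
\item We have $x-gx\in C$. Hence $\ip{w}{gx}\le\ip wx$.
\item Equality holds if and only if $gx\in\fG_{I(w)}x$.
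\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2) see \cite[Section 1.12]{Hum}. The ``if'' part of (3) is clear. Suppose equality holds, and choose $y\in\fG_{I(w)}gx$ with $\ip{\alpha_i}y\ge0$ for $i\in I(w)$. If $\ip{\alpha_j}y<0$ for some other $j$, then $\ip w{s_jy}>\ip wy=\ip wx$, contradicting (2). So $y\in\Phi$, and $y=x$.
\end{proof}

\subsection{Labelled posets and symmetrization}
A \emph{labelled poset} of rank $n$ is a pair $\cR=(\cZ,I)$, where $\cZ$ is a finite poset and $I$ maps $\cZ$ to subsets of $[n]$. It is \emph{consistent} if $I$ is order-reversing and all maximal elements have empty label. A fan $\Gamma$ with support $\Phi$ gives a consistent labelled poset $\cR(\Gamma)$, in which the cone $\tau$ has label $I(\tau)$.

The \emph{symmetrization} $\fG\cR$ is the set of pairs $(z,c)$ with $z\in\cZ$ and $c\in\fG/\fG_{I(z)}$, with the relation
\[(z,c)\le(z',c')\quad\Longleftrightarrow\quad z\le z'\ \text{ and }\ c\cap c'\ne\emptyset.\]
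The group acts on the second entry. If $\cR$ is consistent, this relation is a partial order. Since subsets of $[n]$ index the faces of $\Phi$, these are the $\Sigma(\Phi)$-posets $\cZ^\lambda$ and the symmetrizations of \cite[Section 5]{CL}. By Lemma \ref{lem:basic}(1), $\fG\cR(\Gamma)$ is the face poset of the complete fan $\fG\Gamma=\{g\tau:g\in\fG,\ \tau\in\Gamma\}$.

\section{Symmetrizing arbitrary polytopes}\label{sec:sym}

In this section $P\subseteq V$ is any nonempty polytope, $Q=\fG(P)$, and $X$ is the set of vertices of $Q$ that lie in $\Phi$.

\subsection{The fundamental fan}

\begin{defn}
The \emph{fundamental polyhedron} of $P$ is $N=Q-C$. The \emph{fundamental fan} is $\ffan(P)=\Sigma(N)$, and the \emph{refined fundamental fan} is $\cR(P)=\cR(\ffan(P))$.
\end{defn}

Thus $\ffan(P)$ is the common refinement of $\Sigma(Q)$ and $\Sigma(\Phi)$. The next lemma computes it without forming $Q$, and shows that our definitions extend those of \cite{CL}.

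\begin{lem}\label{lem:N}
Let $X_0$ be the set of points of $\Phi$ in the orbits of the vertices of $P$. Then $N=\conv(X_0)-C$, and the vertex set of $N$ is $X$. In particular, $N=P-C$ if $P\subseteq\Phi$.
\end{lem}

\begin{proof}
We have $Q=\conv(\fG X_0)=\conv(\fG X)$. Lemma \ref{lem:basic}(2) gives $N=\conv(X_0)-C=\conv(X)-C$, so all vertices of $N$ are in $X$. Conversely, $v\in X$ is the unique maximizer on $Q$ of some $gw$ with $w\in\Phi^\circ$. Then $g^{-1}v$ is the unique maximizer of $w$. It lies in $\Phi$ by Lemma \ref{lem:basic}(2), so it equals $v$. Hence $v$ is the unique maximizer of $w$ on $N$.
\end{proof}

For $\tau\in\ffan(P)$, let $N_\tau$ and $F_\tau$ be the faces of $N$ and $Q$ that maximize the functionals in $\tau^\circ$. Let $X_\tau$ be the vertex set of $N_\tau$, and put $J(\tau)=I(X_\tau)$. Then $J(\tau)$ is the intersection of the sets $J(\sigma)$ over the maximal cones $\sigma\supseteq\tau$. We call the restriction of $J$ to maximal cones the \emph{wall marking} of $P$. It lists the walls through each vertex of $N$.

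\begin{defn}
A cone $\tau\in\ffan(P)$ is \emph{reduced} if no connected component of $I(\tau)$, in the Coxeter graph, is contained in $J(\tau)$. For such a cone put
\[K(\tau)=I(\tau)\cup\{j\in J(\tau):\ip{\alpha_j}{\alpha_i}=0\text{ for all }i\in I(\tau)\}.\]
Let $\cR^{\rm red}(P)$ be the poset of reduced cones, labelled by $K$.
\end{defn}

\subsection{The normal fan and the face poset}

\begin{thm}\label{thm:structure}
Let $P$ be any polytope.
\begin{enumerate}
\item The faces $F_\tau=\conv(\fG_{I(\tau)}X_\tau)$, with $\tau$ reduced, form a system of representatives for the orbits of faces of $\fG(P)$.
\item If $\tau$ is reduced, then $F_\tau$ has dimension $n-\dim\tau$ and stabilizer $\fG_{K(\tau)}$, and
\[\ncone(F_\tau,\fG(P))=\bigcup_{g\in\fG_{K(\tau)}}g\tau.\]
\item The face poset of $\Sigma(\fG(P))$ is equivariantly isomorphic to $\fG\cR^{\rm red}(P)$.
\end{enumerate}
Hence the refined fundamental fan and the wall marking determine the face poset of $\fG(P)$, and the number of $k$-faces is $\sum_\tau[\fG:\fG_{K(\tau)}]$, summed over the reduced cones of codimension $k$.
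\end{thm}

If $P$ is appropriate, placed or not, the marking is empty. Then every cone is reduced and $K=I$, so the description of \cite[Theorem 5.6]{CL} holds unchanged. In general the marking cannot be omitted.

\begin{ex}
Let $\fG=\fS_3$. The points $\omega_1+\omega_2$ and $\omega_1$ both have fundamental fan $\Sigma(\Phi)$. The first gives a hexagon. For the second, $J(\tau)=\{2\}$ for all $\tau$. The ray through $\omega_1$ is not reduced, while $\Phi$ and the ray through $\omega_2$ are reduced, with $K=\{2\}$ and $K=\{1\}$. So there are three vertices and three edges.
\end{ex}

We need two lemmas. Write $L(F)$ for the linear space parallel to the affine hull of $F$.

\begin{lem}\label{lem:dim}
For every $\tau\in\ffan(P)$ we have $F_\tau=\conv(\fG_{I(\tau)}X_\tau)$ and $L(F_\tau)\subseteq\tau^\perp$. Equality holds in this inclusion if and only if $\tau$ is reduced.
\end{lem}

\begin{proof}
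The formula for $F_\tau$ follows from Lemma \ref{lem:basic}. Put $I=I(\tau)$. Since $N_\tau=\conv(X_\tau)-\cone(\alpha_i:i\in I)$, we have
\begin{equation}\label{eq:perp}
\tau^\perp=L(N_\tau)=L(X_\tau)+\spn(\alpha_i:i\in I).
\end{equation}
Let $I'$ be the union of the components of $I$ not contained in $J(\tau)$. We claim that
\[L(F_\tau)=L(X_\tau)+\spn(\alpha_i:i\in I').\]
The inclusion $\subseteq$ holds because $\fG_I=\fG_{I'}\times\fG_{I\setminus I'}$ and the second factor fixes $X_\tau$ pointwise. For the reverse inclusion, if $i\in I\setminus J(\tau)$ then $s_ix-x$ is a nonzero multiple of $\alpha_i$ for some $x\in X_\tau$, so $\alpha_i\in L(F_\tau)$. Moreover $L(F_\tau)$ is $\fG_I$-invariant. If it contains $\alpha_i$ and $j\in I$ is adjacent to $i$, then it contains $s_j\alpha_i-\alpha_i$ and hence $\alpha_j$. This proves the claim.

The roots indexed by $I\setminus I'$ are orthogonal to $L(F_\tau)$. So $L(F_\tau)$ has codimension $|I\setminus I'|$ in $\tau^\perp$.
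\end{proof}

Call a face $F$ of $Q$, and also its normal cone $\nu$, \emph{dominant} if $\nu^\circ$ meets $\Phi$. The dominant faces are exactly the faces $F_\tau$.

\begin{lem}\label{lem:dominant}
Each orbit of faces contains exactly one dominant face. The barycenter of the vertices of that face lies in $\Phi$.
\end{lem}

\begin{proof}
Existence follows from Lemma \ref{lem:basic}(1). Let $F$ be the set of maximizers of $w\in\Phi$, let $b$ be the barycenter of its vertices, and choose $h$ with $hb\in\Phi$. Then $\ip w{hb}\ge\ip wb$, so $hb\in F$. As $hb\in(hF)^\circ$, we get $hF\subseteq F$. Hence $hF=F$ and $b=hb\in\Phi$. If $gF$ is also dominant, then $gb\in\Phi$, so $gb=b$ and $gF=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $F$ be dominant, with normal cone $\nu$ and stabilizer $H$, and put $\tau=\nu\cap\Phi\in\ffan(P)$. If $\nu^\circ$ meets $g\Phi$, then $g^{-1}F$ is dominant, so $g\in H$ by Lemma \ref{lem:dominant}. Taking closures gives $\nu=\bigcup_{g\in H}g\tau$. Thus $\dim\tau=\dim\nu$ and $F=F_\tau$, and $\tau$ is reduced by Lemma \ref{lem:dim}. Any other cone $\tau'$ with $F_{\tau'}=F$ is a proper face of $\tau$, so it is not reduced. This proves (1).

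The group $H$ is the stabilizer of the barycenter of $F$, so it is generated by the $s_i$ it contains. If $s_iF=F$, then $\alpha_i\in L(F)$ or $F\subseteq\alpha_i^\perp$. As $L(F)=\tau^\perp$, the first alternative means that $i\in I(\tau)$. By \eqref{eq:perp}, the second means that $i\in J(\tau)$ and $\alpha_i$ is orthogonal to the roots indexed by $I(\tau)$. Conversely, either condition implies $s_iF=F$. So $H=\fG_{K(\tau)}$, proving (2).

Write $\nu_\tau=\ncone(F_\tau,Q)$. By (1) and (2), $(\tau,g\fG_{K(\tau)})\mapsto g\nu_\tau$ is an equivariant bijection from $\fG\cR^{\rm red}(P)$ to $\Sigma(Q)$. For reduced cones, $\nu_\tau\subseteq\nu_{\tau'}$ if and only if $\tau\subseteq\tau'$, because $\tau=\nu_\tau\cap\Phi$ meets $\nu_\tau^\circ$. So it remains to show that any two nested cones $\nu\subseteq\nu'$ of $\Sigma(Q)$ can be made dominant by one group element. Take $w\in\nu^\circ$ and $w'\in(\nu')^\circ$. The points $w+w'/k$ lie in $(\nu')^\circ$ for all $k\ge1$. Some closed chamber $h\Phi$ contains infinitely many of them, and hence contains $w$. Then $h^{-1}\nu$ and $h^{-1}\nu'$ are dominant.
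\end{proof}

\section{Realizing a symmetric poset}\label{sec:real}

We now ask which data occur in Theorem \ref{thm:structure}. Throughout, $\cR=(\cZ,I)$ is a consistent labelled poset of rank $n$.

\subsection{The completion}

\begin{defn}
The \emph{completion} $\widehat\cR$ is the poset on the disjoint union of $\cZ$ and the set of nonempty subsets of $[n]$. The order on $\cZ$ is reversed, subsets are ordered by inclusion, and $S<z$ when $S\subseteq I(z)$. There are no other relations.
\end{defn}

The minimal elements of $\widehat\cR$ are the singletons and the maximal elements of $\cZ$. For example, the completion of $\cR(\Sigma(\Phi))$ is the face poset of an $n$-simplex.

\begin{thm}\label{thm:criterion}
Let $J$ assign a subset of $[n]$ to each maximal element of $\cZ$. The pair $(\cR,J)$ is isomorphic to the refined fundamental fan and wall marking of some polytope if and only if there exist
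\begin{enumerate}
\item a pointed $(n+1)$-dimensional cone $D\subseteq\R^{n+1}$ with poset of nonzero faces $\widehat\cR$, together with generators $e_j$ of the rays $\{j\}$, and
\item for each $i\in\bigcup_zJ(z)$, a linear functional $\ell_i$ with $\ell_i(e_j)=-\ip{\alpha_i}{\alpha_j}$ for all $j$, which on each remaining ray $z$ is zero if $i\in J(z)$ and positive otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
Given $P$, let $D\subseteq V\times\R$ be generated by $X\times\{1\}$ and the vectors $e_j=(-\alpha_j,0)$. Its nonzero faces in $V\times\{0\}$ are indexed by the nonempty subsets of $[n]$. Its other nonzero faces are the homogenizations of the faces $N_\tau$, and such a face contains $e_j$ exactly when $j\in I(\tau)$. Take $\ell_i(x,t)=\ip{\alpha_i}x$.

Conversely, suppose (1) and (2) are given. The face $[n]$ of $D$ has a Boolean face lattice, so it is a simplicial facet spanned by $e_1,\dots,e_n$. Let $t$ be a functional that vanishes on this facet and is positive on the remaining rays. For each $i\notin\bigcup_zJ(z)$, choose any $\ell_i$ with $\ell_i(e_j)=-\ip{\alpha_i}{\alpha_j}$ for all $j$. After adding a large multiple of $t$, it is positive on the remaining rays.

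Define $x\colon\R^{n+1}\to V$ by $\ip{\alpha_i}{x(y)}=\ell_i(y)$. The map $(x,t)$ sends $e_j$ to $(-\alpha_j,0)$, so it is a linear isomorphism onto $V\times\R$. The slice $t=1$ of the image of $D$ is a polyhedron $N$ with recession cone $-C$, and $\cR(\Sigma(N))\cong\cR$. Its vertices lie in $\Phi$, on the walls prescribed by $J$. If $P$ is their convex hull, then $N=P-C$ is the fundamental polyhedron of $P$ by Lemma \ref{lem:N}.
\end{proof}

Theorems \ref{thm:structure} and \ref{thm:criterion} together describe the face posets of all $\fG$-invariant polytopes. The group enters the criterion only through the walls that contain a vertex. Through these it does matter.

\begin{ex}
Let $n=3$. Split $\Phi$ along $\cone(\omega_1+\omega_2,\omega_3)$ and mark both halves by $\{3\}$. For the group $\fS_2^3$ of sign changes, the segment from $(2,1,0)$ to $(1,2,0)$ realizes these data. For $\fS_4$ with its usual numbering, nothing does. The two vertices would differ by $a\alpha_1-b\alpha_2$ with $a,b\neq0$, and this vector is not orthogonal to $\alpha_3$.
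\end{ex}

\subsection{Free actions on vertices}
If $\fG$ acts freely on the vertices of $\fG(P)$, then the wall marking is empty, and the face poset of $\fG(P)$ is dual to $\fG\cR(P)$. So the next theorem answers \cite[Question 6.1]{CL} for all posets with a free action on minimal elements. As usual, a realization is required to respect the action. Put $\cZ(\Phi)=\{z\in\cZ:I(z)=\emptyset\}$.

\begin{thm}\label{thm:free}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The dual of $\fG\cR$ is equivariantly isomorphic to the face poset of $\fG(P)$ for some polytope $P$.
\item $\cR\cong\cR(P)$ for some appropriate polytope $P$.
\item $\cR\cong\cR(\Gamma)$ for some regular fan $\Gamma$ with support $\Phi$.
\item $\widehat\cR$ is the face poset of an $n$-polytope.
\end{enumerate}
When these hold, the polytope in \textup{(ii)} can be chosen placed if and only if $\cZ(\Phi)$ has a least element.
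\end{thm}

We call $\cR$ \emph{realizable} if these conditions hold. By (iv), this notion is the same for all reflection groups of rank $n$.

\begin{proof}
Theorem \ref{thm:criterion} with empty marking gives (ii)$\Leftrightarrow$(iv), since its proof then produces an appropriate polytope. Clearly (ii) implies (iii). For the converse, write $\Gamma=\Sigma(N)$ and translate $N$ so that its vertices lie in $\Phi^\circ$. Their convex hull $P$ has $\ffan(P)=\Gamma$. Theorem \ref{thm:structure} gives (ii)$\Rightarrow$(i).

Assume (i), and let $Q=\fG(P)$. The maximal elements of $\fG\cR$ have trivial stabilizers, so the wall marking of $P$ is empty and $\Sigma(Q)=\fG\ffan(P)$. Let $\sigma_z\in\Sigma(Q)$ correspond to $(z,\fG_{I(z)})$, and let $S=\{\sigma_z:z\in\cZ\}$. This set is isomorphic to $\cZ$ and meets each orbit once. Two further properties follow from the definition of $\fG\cR$. First, $S$ is closed under taking faces, because $I$ is order-reversing. Second, if a cone of $S$ has trivial stabilizer, then every cone containing it is in $S$.

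Now $S$ contains a maximal cone, which lies in some chamber $h\Phi$. Any two maximal cones in $h\Phi$ are connected through cones of codimension one that meet $h\Phi^\circ$, and these have trivial stabilizers. Hence $S\supseteq h\ffan(P)$. Equality holds because both sets meet each orbit once.

If $\sigma_z=h\tau$, then $\fG_{I(z)}=h\fG_{I(\tau)}h^{-1}$. Every singleton occurs as some $I(\tau)$, so $hs_ih^{-1}=s_{\pi(i)}$ for a permutation $\pi$ of $[n]$, and $I(z)=\pi(I(\tau))$. Thus $\cR$ is $\cR(P)$ with the labels permuted. This does not change the completion up to isomorphism, and (iv) follows.

Finally, if $P$ is placed and appropriate, then $\cZ(\Phi)$ is dual to the face poset of $P$ \cite[Proposition 4.15]{CL}, so it has a least element. Conversely, a least element $\tau$ of $\cZ(\Phi)$ lies in every maximal cone. Any $\gamma\in\tau^\circ\subseteq\Phi^\circ$ is then constant on $X$, so $\conv(X)$ is placed and appropriate, and it has the same fundamental polyhedron as $P$.
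\end{proof}

\subsection{Rank at most three}
In our notation, the necessary conditions of \cite[Section 6.1]{CL} for realization by a placed and appropriate polytope are the following.\footnote{We read (Na) with the duality that appears in \cite[Proposition 4.15]{CL} and in Step II of their recipe.}
\begin{enumerate}[label=(N\alph*)]
\item $\cZ(\Phi)$ is dual to the face poset of a polytope.
\item $\cR\cong\cR(\Gamma)$ for some fan $\Gamma$ with support $\Phi$.
\end{enumerate}

\begin{prop}\label{prop:lowrank}
Let $n\le3$. If $\cR$ satisfies \textup{(Nb)}, it is realizable. If it also satisfies \textup{(Na)}, it is realized by a placed and appropriate polytope.
\end{prop}

\begin{proof}
For $n\le2$ the completion is the face poset of a segment or a polygon. For $n=3$, the fan $\Gamma$ subdivides a triangle into convex polygons. Regard this triangle as the base of a tetrahedron. The polygons and the three lateral triangles form a cell decomposition of the $2$-sphere, whose poset of cells, including the empty cell, is dual to $\widehat\cR$.

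A polygon meets a side of the base in one of its own faces. So any two $2$-cells are disjoint or meet in a single vertex or edge, and the graph of the decomposition is simple and $3$-connected. By Steinitz's theorem \cite[Lecture 4]{Zie} it is the boundary complex of a $3$-polytope, whose polar has face poset $\widehat\cR$. Now apply Theorem \ref{thm:free}.
\end{proof}

\subsection{Universality}
We first show that every realizable poset appears on a wall of the fan of a placed polytope.

\begin{lem}\label{lem:cone}
From a consistent labelled poset $\cR'=(\cZ',I')$ of rank $n-1$ one can construct, in polynomial time, a consistent labelled poset $\cR$ of rank $n$ with the following properties.
\begin{enumerate}
\item The elements whose label contains $n$ form a copy of $\cR'$, once $n$ is erased.
\item $\cR$ is realized by a placed and appropriate polytope if and only if $\cR'$ is realizable.
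\end{enumerate}
\end{lem}

\begin{proof}
In the product poset $\cZ'\times\{0<1\}$, give $(z,0)$ the label $I'(z)\cup\{n\}$ and $(z,1)$ the label $I'(z)$. Let $\cY$ be the subposet of elements with nonempty label. Put $\cZ=\cY\times\{0<1\}$, where $(y,0)$ has the label of $y$ and $(y,1)$ has empty label. Then (1) holds.

Identify $\Phi$ with $\R_{\ge0}^n$ through the coordinates $w_i=\ip{\alpha_i}w$. The restriction of a regular fan to the wall $w_n=0$ is regular. So if $\cR$ is realizable, so is $\cR'$.

Conversely, let $h'$ be a convex piecewise linear function on $\R_{\ge0}^{n-1}$ whose fan realizes $\cR'$, and put $h(w)=h'(w_1,\dots,w_{n-1})$. The cones of the fan of $h$ on the boundary of $\Phi$ form $\cY$. These cones $\tau$ and the cones $\tau+\R_{\ge0}\gamma$, with $\gamma=(1,\dots,1)$, form a fan $\Gamma$ with $\cR(\Gamma)\cong\cR$. Let $\mu(w)=\min_iw_i$ and
\[H(w)=h(w-\mu(w)\gamma)-M\mu(w).\]
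On each region $\{\mu=w_i\}$, the function $H$ is convex and its domains of linearity are the maximal cones of $\Gamma$ in that region. For large $M$ it also bends strictly convexly between adjacent regions. So $\Gamma$ is regular. The ray through $\gamma$ is the least element of $\cZ(\Phi)$, and Theorem \ref{thm:free} applies.
\end{proof}

Question 4.17 of \cite{CL} asks whether, for $P$ placed and appropriate, the cones of $\ffan(P)$ with a given label always form the dual of the face poset of a face of $P$.

\begin{cor}\label{cor:q417}
The answer is negative for every $\fG$ of rank $n\ge3$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:cone} to the regular fan obtained by cutting $\R_{\ge0}^{n-1}$ along $w_1=w_2$ and $w_1=2w_2$. The cones with label $\{n\}$ form a poset with two minimal and three maximal elements. Neither it nor its dual is the face poset of a polytope.
\end{proof}

We use the following facts from Richter-Gebert's universality theorem \cite{RG}; see \cite{RGZ} for a summary. It is $\exists\R$-complete to decide whether a lattice is the face lattice of a $4$-polytope. The lattices produced by his reduction are connected sums $\cL_1\#\cL_2$ along a facet that is a pyramid over a polygon. Every realization of such a sum splits along a hyperplane into realizations of the summands. Conversely, realizations of the summands in which the two polygons are projectively equivalent can be glued, after a projective transformation.

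\begin{thm}\label{thm:complexity}
Fix $\fG$ of rank $n$. Deciding whether a consistent labelled poset is realizable takes polynomial time if $n\le3$, and is $\exists\R$-complete if $n\ge4$. Deciding whether it is realized by a placed and appropriate polytope is $\exists\R$-complete if $n\ge5$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:free}, both problems reduce to testing polytopality in dimension $n$. This is in $\exists\R$, and for $n\le3$ it takes polynomial time by Steinitz's theorem.

For hardness, let $\cL_1\#\cL_2$ be as above, with polygon $G$. The twofold pyramid over $G$ has two facets that are pyramids over $G$, and its other facets are tetrahedra. Glue $\cL_1$ to one of these two facets and $\cL_2$ to the other. By the splitting and gluing properties, the result is polytopal exactly when $\cL_1$ and $\cL_2$ have realizations with projectively equivalent copies of $G$, that is, when $\cL_1\#\cL_2$ is polytopal. Taking $n-4$ pyramids, we obtain a lattice $\cL$ with a simplex facet $E$, which is the face lattice of an $n$-polytope if and only if $\cL_1\#\cL_2$ is polytopal.

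Number the vertices of $E$ by $[n]$. Let $\cZ$ consist of the faces of $\cL$ not contained in $E$, in reverse order, each labelled by its vertices in $E$. This is a consistent labelled poset whose completion is $\cL$ without its least element. So Theorem \ref{thm:free} gives hardness for $n\ge4$. The last statement follows by Lemma \ref{lem:cone}.
\end{proof}

\begin{ques}
What is the complexity of realization by a placed and appropriate polytope when $n=4$?
\end{ques}

\section{A polytope with no symmetric realization}\label{sec:example}

Theorem \ref{thm:free} concerns realizations by symmetrizations. In this section we show that they are strictly more restrictive than arbitrary realizations.

\begin{thm}\label{thm:example}
For every finite reflection group $\fG$ of rank $n\ge4$ there is a consistent labelled poset $\cR$ such that
\begin{enumerate}
\item $\cR$ satisfies \textup{(Na)} and \textup{(Nb)};
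\item the dual of $\fG\cR$ is the face poset of a simple $n$-polytope;
\item the dual of $\fG\cR$ is not equivariantly isomorphic to the face poset of $\fG(P)$ for any polytope $P$.
\end{enumerate}
\end{thm}

The Coxeter graph is a forest, so some node has at most one neighbor. Since $n\ge4$, we may number the nodes so that $s_3$ commutes with $s_1$ and $s_2$. Below, $i$ ranges over $\{1,2,3\}$ and $i+1$, $i+2$ are taken modulo $3$ in this set, while $k$ ranges over $\{4,\dots,n\}$.

\subsection*{Step I: Constructing the fan}
Put
\[\gamma=\omega_1+\dots+\omega_n,\qquad a_i=\omega_i+\omega_4+\dots+\omega_n,\qquad \rho=\{\omega_4,\dots,\omega_n\},\qquad \rho_k=\rho\setminus\{\omega_k\}.\]
The stellar subdivision of $\Phi$ at $\gamma$ has maximal cones $\Delta_j=\cone(\gamma,\omega_l:l\ne j)$ for $j\in[n]$. Leave the cones $\Delta_k$ unchanged. Subdivide $\Delta_{i+2}$ stellarly, first at $a_i$ and then at $a_{i+1}$. This replaces it by the cones
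\begin{align}
&\cone(\gamma,a_i,a_{i+1},\rho),\label{eq:c1}\\
&\cone(\gamma,a_i,a_{i+1},\omega_{i+1},\rho_k),\label{eq:c2}\\
&\cone(\gamma,a_i,\omega_i,\omega_{i+1},\rho_k).\label{eq:c3}
\end{align}
The intersection of two of the cones $\Delta_j$ contains at most one of the vectors $a_i$, so the subdivisions agree on it. We obtain a simplicial fan $\Gamma$ with support $\Phi$. For $n=4$, the link of $\gamma$ is Oda's nonprojective fan. Let $\cR=\cR(\Gamma)$. Then (Nb) holds, and $\cZ(\Phi)$ consists of the cones containing $\gamma$.

\subsection*{Step II: Excluding symmetrizations}

\begin{prop}\label{prop:no}
The labelled poset $\cR$ is not realizable.
\end{prop}

\begin{proof}
Suppose that $\Sigma(N)$ has support $\Phi$ and $\cR(\Sigma(N))\cong\cR$. The labels force each ray $\omega_j$ to correspond to itself. They also force $a_i$ to correspond to a strictly positive combination $b_i$ of $\omega_i,\omega_4,\dots,\omega_n$. Scale $b_i$ so that the coefficient of $\omega_n$ is $1$. Translate $N$ so that its support function $h$ vanishes at $\omega_1,\dots,\omega_n$.

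Let $v_i$ be the vertex of $N$ corresponding to the cone \eqref{eq:c3} with $k=n$. Then $v_i$ is orthogonal to $\omega_i$, $\omega_{i+1}$ and $\rho_n$. Its normal cone contains $b_i$ but not $b_{i+1}$. Therefore
\[h(b_i)=\ip{b_i}{v_i}=\ip{\omega_n}{v_i}=\ip{b_{i+1}}{v_i}<h(b_{i+1}).\]
This gives $h(b_1)<h(b_2)<h(b_3)<h(b_1)$, which is absurd.
\end{proof}

\subsection*{Step III: Breaking the symmetry}
Fix $u\in\Phi^\circ$ and let $\Pi=\fG(u)$ be the permutohedron. It is simple, and the facets at the vertex $gu$ have normals $g\omega_1,\dots,g\omega_n$. We will truncate its vertices unevenly, and then truncate some $2$-faces to varying depths.

Consider the $3$-faces $g\conv(\fG_{\{1,2,3\}}u)$, which we call \emph{prisms}. They are pairwise disjoint. Since $s_3$ commutes with $s_1$ and $s_2$, each is the product of a polygon with a segment. A $2$-face $A$ of a prism has normal cone $g\cone(\omega_i,\rho)$ for a unique $i$, the \emph{color} of $A$. The two $2$-faces of a prism at an edge $e$ have different colors. We name them $A_e^+$ and $A_e^-$ so that their colors are $i$ and $i+1$, respectively.

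\begin{lem}\label{lem:weave}
Let $B$ be a prism. There are points $p_e\in e^\circ$, one for each edge of $B$, and affine functions $f_A\colon V\to\R$, one for each $2$-face of $B$, which are positive on $\Pi$ and satisfy
\[f_{A_e^+}(p_e)>f_{A_e^-}(p_e)\qquad\text{for every edge $e$ of $B$.}\]
\end{lem}

\begin{proof}
Call the edges of the two bases \emph{horizontal} and the other edges \emph{vertical}. Let $p_e$ be the midpoint of $e$, except on one horizontal edge $e_0$, where we choose any other interior point. We claim that the linear map
\[(f_A)_A\longmapsto\bigl(f_{A_e^+}(p_e)-f_{A_e^-}(p_e)\bigr)_e\]
is surjective. This suffices, since adding one large constant to all the $f_A$ makes them positive on $\Pi$.

Let $(\lambda_e)$ be orthogonal to the image. Then for each $2$-face $A$, the numbers $\pm\lambda_e$ with $e\subseteq A$ form an affine dependence among the corresponding points $p_e$. On a lateral rectangle not containing $e_0$, these points are the vertices of a parallelogram, so the four values $|\lambda_e|$ are equal. These rectangles form a chain around $B$. Hence $|\lambda_e|$ has one common value on all their edges, which include all vertical edges.

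Identify the remaining rectangle with $[-1,1]^2$, so that its four points are $(-1,0)$, $(1,0)$, $(0,-1)$ and $(\delta,1)$ with $\delta\ne0$. Their affine dependences are the multiples of
\[\bigl(-1+\tfrac\delta2,\ -1-\tfrac\delta2,\ 1,\ 1\bigr).\]
The first two entries have different absolute values, so only the zero multiple can occur. Thus $\lambda=0$.
\end{proof}

\begin{prop}\label{prop:yes}
The fan $\fG\Gamma$ is combinatorially equivalent to the normal fan of a simple $n$-polytope.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:weave} to every prism. On each edge of $\Pi$ choose two distinct interior points, and assign to each endpoint the nearer one. On an edge $e$ of a prism, choose them so close to $p_e$ that $f_{A_e^+}>f_{A_e^-}$ at both.

For a vertex $v$ of $\Pi$, let $t_v$ be the affine function that is $-1$ at $v$ and $0$ at the $n$ points assigned to $v$. It is positive at the neighbors of $v$, so $v$ is its unique minimizer on $\Pi$. Every other vertex has a decreasing edge path to $v$, so $t_v$ is positive at all vertices other than $v$. It is also positive at all points assigned to them. Hence the inequalities $t_v\ge0$ cut pairwise disjoint simplices off $\Pi$. What remains is a simple polytope $\Pi'$ whose vertices are the chosen points.

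Write the facet inequalities of $\Pi$ as $x_E\ge0$, with $x_E$ affine. For small $\varepsilon>0$, let $Q_\varepsilon$ be the subset of $\Pi'$ defined by
\begin{equation}\label{eq:cut}
\sum_{E\supseteq A}x_E\ \ge\ \varepsilon f_A\qquad\text{for all $2$-faces $A$ of prisms.}
\end{equation}
The inequalities of $Q_\varepsilon$ are in bijection with the rays of $\fG\Gamma$. The facet with normal $g\omega_j$ corresponds to $g\omega_j$, the inequality $t_{gu}\ge0$ to $g\gamma$, and the $2$-face with normal cone $g\cone(\omega_i,\rho)$ to $ga_i$. We claim that for every maximal cone of $\fG\Gamma$ there is a vertex of $Q_\varepsilon$ at which exactly the corresponding $n$ inequalities are tight.

Let $z$ be a vertex of $\Pi'$. It is assigned to a vertex $gu$ and lies on an edge $e$ of $\Pi$ parallel to some $g\alpha_j$. The facets of $\Pi'$ at $z$ correspond to the rays of $g\Delta_j$, and every cone $g\Delta_j$ arises in this way. The left side of \eqref{eq:cut} is positive at $z$ unless $e\subseteq A$. If $j\ge4$, then $e$ lies in no prism, so $z$ is the required vertex for $g\Delta_j$.

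Now let $j=i+2$, and put $c^\pm=f_{A_e^\pm}(z)$, so that $c^+>c^->0$. Let $t,x^+,x^-,r_4,\dots,r_n$ be the affine functions of the facets corresponding to $g\gamma,g\omega_i,g\omega_{i+1},g\omega_4,\dots,g\omega_n$, each divided by $\varepsilon$. They are coordinates centered at $z$. On a bounded set in these coordinates, and for small $\varepsilon$, all inequalities are strict except possibly
\[t,\,x^+,\,x^-,\,r_k\ge0,\qquad x^++\sum_kr_k\ge c^++O(\varepsilon),\qquad x^-+\sum_kr_k\ge c^-+O(\varepsilon).\]
The last two correspond to $ga_i$ and $ga_{i+1}$, and the error terms are $\varepsilon$ times fixed linear forms. In the limiting system $\varepsilon=0$, consider the following points, where unlisted coordinates are zero:
\[
\begin{array}{l|l}
\text{point}&\text{tight inequalities, up to applying $g$}\\ \hline
x^+=c^+,\quad x^-=c^-&\gamma,\ a_i,\ a_{i+1},\ \rho\\
x^+=c^+-c^-,\quad r_k=c^-&\gamma,\ a_i,\ a_{i+1},\ \omega_{i+1},\ \rho_k\\
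r_k=c^+&\gamma,\ a_i,\ \omega_i,\ \omega_{i+1},\ \rho_k
\end{array}
\]
At each point the $n$ listed inequalities are linearly independent, and all the others are strict. So these vertices persist for small $\varepsilon>0$. They correspond to the cones \eqref{eq:c1}--\eqref{eq:c3}, which proves the claim.

Each vertex we have found has exactly $n$ edges, obtained by relaxing one tight inequality. The other $n-1$ inequalities correspond to a cone of codimension one in the complete simplicial fan $\fG\Gamma$. That cone lies in a second maximal cone, whose vertex must be the other end of the edge. So our set of vertices is closed under adjacency. Since the graph of a polytope is connected, it contains all vertices of $Q_\varepsilon$. Thus $Q_\varepsilon$ is simple, and its vertex-facet incidences are those of $\fG\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Proposition \ref{prop:yes} gives (2). It also shows that $\cZ(\Phi)$ is dual to the face poset of the facet of $Q_\varepsilon$ corresponding to $\gamma$, which completes (1). Part (3) follows from Proposition \ref{prop:no} and Theorem \ref{thm:free}.
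\end{proof}

\begin{ex}
For $\fG=\fS_2^4$ the permutohedron is the $4$-cube, and $\Gamma$ has ten maximal cones. So $Q_\varepsilon$ is a simple $4$-polytope with $160$ vertices and $8+16+12=36$ facets. Its face poset carries an action of the sixteen sign changes, but it is not realized equivariantly by any polytope invariant under them.
\end{ex}

\end{document}
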